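\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\mult}{\mathrm{mult}}

\begin{document}

\title[The isomorphism theorem for nc varieties]{An elementary proof of the isomorphism theorem for subvarieties of the noncommutative unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ be subvarieties of noncommutative (nc) unit balls. Salomon, Shalit and Shamovich proved that a completely isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$ is composition with an nc map $\fB_e\to\fB_d$ that carries $\fW$ bijectively onto $\fV$, provided that $d,e<\infty$ or that the isomorphism is weak-$*$ continuous. We give a short proof that starts from the definitions and needs neither proviso. It uses only elementary Hilbert space theory and the maximum principle in one variable, and it includes a proof of the extension theorem for bounded nc functions on which the result rests.

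The same method shows that the bijection is the restriction of a linear fractional automorphism of a ball. This recovers the classification of homogeneous varieties, as well as a later theorem of Belinschi and Shamovich.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Sarason \cite{Sar} showed that Pick's interpolation theorem is a statement about lifting an operator that commutes with a compressed shift. For noncommuting variables, the Hardy space is replaced by the full Fock space. The corresponding lifting theorem is due to Popescu \cite{Po89}, and interpolation theorems were obtained by Davidson and Pitts \cite{DPPick} and by Arias and Popescu \cite{AP}. The multipliers of the Fock space are the bounded nc functions on the ball $\fB_d$ of strict row contractions \cite{Po06,SSS}.

Every subvariety $\fV\subseteq\fB_d$ carries an operator algebra $H^\infty(\fV)$ of bounded nc functions, and one would like to recover the variety from the algebra. The commutative version of this problem was solved by Davidson, Ramsey and Shalit \cite{DRS11,DRS15}. The nc version is the subject of the main theorem of Salomon, Shalit and Shamovich \cite[Theorem 6.12]{SSS}, which we prove in the following form.

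\begin{thm*}[Theorem \ref{thm:main}]
Let $d,e\in\N\cup\{\infty\}$, and let $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ be nc varieties. For every completely isometric isomorphism $\alpha:H^\infty(\fV)\to H^\infty(\fW)$ there is an nc map $G:\fB_e\to\fB_d$ that restricts to a bijection of $\fW$ onto $\fV$ and satisfies $\alpha(f)=f\circ G$ for all $f\in H^\infty(\fV)$.
\end{thm*}

In \cite{SSS} it is assumed in addition that $d,e<\infty$ or that $\alpha$ is weak-$*$ continuous. The proof there draws on several substantial results:
\begin{itemize}
\item the power series expansion of nc functions, and the resulting identification of $H^\infty(\fB_d)$ with the nc analytic Toeplitz algebra;
\item the distance formula, the ideal theory and the description of finite dimensional representations of that algebra \cite{DPAlg,DPPick};
\item the extension theorem of Ball, Marx and Vinnikov \cite[Theorem 3.1]{BMV}, which goes through a cone separation argument and a transfer function realization;
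\item a maximum principle for nc maps \cite[Lemma 6.11]{SSS}.
\end{itemize}
Later treatments of general operator balls \cite{SS,SSSS} also take the extension theorem as an input, and they assume weak-$*$ continuity.

None of these results is assumed here. The work is done by one inequality (Lemma \ref{lem:stein}): if $f$ is a contractive row of nc functions on $\fV$ and $X\in\fV$, then
\begin{equation}\label{eq:intro}
\sum_i X_iPX_i^*\le P\quad\Longrightarrow\quad \sum_j f_j(X)Pf_j(X)^*\le P .
\end{equation}
To see this, one evaluates $f$ at $P^{-1/2}XP^{1/2}$. For a suitable $P$, the conclusion is exactly the Pick condition, so no separation argument is needed. The same inequality disposes of weak-$*$ continuity. Applied to both $G$ and its inverse, it also gives the following refinement.

\begin{thm*}[Theorem \ref{thm:moebius} and Corollary \ref{cor:homog}]
After $\fB_d$ and $\fB_e$ are placed in a common ball by inserting zero coordinates, $G|_\fW$ is the restriction of a linear fractional automorphism of that ball. If $\fV$ and $\fW$ are homogeneous, then some unitary maps $\fW$ onto $\fV$.
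\end{thm*}

The homogeneous case is \cite[Theorem 8.4 and Corollary 8.9]{SSS}. The existence of an automorphism in general was conjectured in \cite[Remark 6.10]{SSS}. In finitely many variables it was proved by Shamovich \cite{Sh} for varieties with scalar points, and by Belinschi and Shamovich \cite[Theorem A]{BS} for all varieties, using fixed point and iteration theory.

Most of our ingredients are known. Condition \eqref{eq:intro} is called Lyapunov, or Stein, domination. Muhly and Solel \cite{MS} derived interpolation from its complete version by commutant lifting, and it is related to nc functions in \cite[Section 6]{BMV}. These two works are the closest predecessors of Section \ref{sec:ext}; see also \cite{BP} for interpolation by lifting. Our point is that \eqref{eq:intro} can be checked first, from the definitions, and that everything else then follows quickly. As in \cite{SSS}, the map $G$ is obtained by extending the images of the coordinate functions. Other borrowed ideas are credited where they occur. We have not seen the proofs of Lemma \ref{lem:sum} and Theorem \ref{thm:moebius} elsewhere.

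\subsection{Readers' Guide}

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:ext} we prove \eqref{eq:intro} and the extension theorem, and in Section \ref{sec:iso} we deduce the main theorem. A reader interested only in finitely many variables may skip Lemma \ref{lem:sum}. Section \ref{sec:auto}, which is not needed for the main theorem, treats automorphisms and homogeneous varieties. Citations are for attribution only; no proof depends on them.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nc functions and nc varieties}

Let $d\in\N\cup\{\infty\}$, and read $\C^\infty$ as $\ell^2$. The set $\fB_d(n)$ consists of the rows $X=(X_1,X_2,\dots)$ of $d$ matrices in $M_n$ with $\|X\|^2=\|\sum X_iX_i^*\|<1$, and $\fB_d=\bigsqcup_n\fB_d(n)$. Let $\Omega\subseteq\fB_d$ be closed under direct sums. An \emph{nc function} on $\Omega$ assigns to each $X\in\Omega\cap\fB_d(n)$ a matrix $f(X)\in M_n$, in such a way that
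\[
f(X\oplus X')=f(X)\oplus f(X'),\qquad f(R^{-1}XR)=R^{-1}f(X)R
\]
whenever $X$, $X'$ and $R^{-1}XR$ lie in $\Omega$. An \emph{nc map} is a row of nc functions. The coordinate functions are denoted by $z_i$.

The bounded nc functions on $\Omega$ form the algebra $H^\infty(\Omega)$. A matrix $f$ over this algebra has norm $\sup_{X\in\Omega}\|f(X)\|$. The norm of an infinite row or column is the supremum of the norms of its finite parts, so complete isometries preserve it. If $(A_i)$ is a bounded row and $(B_i)$ is a bounded column over $M_n$, then $\sum A_iB_i$ converges absolutely, because both sequences are square summable in the Hilbert--Schmidt norm.

An \emph{nc variety} is a nonempty set $\fV\subseteq\fB_d$ which is the common zero set of a family in $H^\infty(\fB_d)$. It is closed under direct sums, and it contains every point of $\fB_d$ that is similar to one of its points. The ball itself is a variety.

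\subsection{The Fock space}

For a bounded row $X$ over $M_n$, define a linear map on $M_n$ by
\[
\Delta_X(P)=P-\sum_iX_iPX_i^* .
\]
For a word $w=i_1\cdots i_N$ put $|w|=N$ and $X^w=X_{i_1}\cdots X_{i_N}$. The row $(X^w)_{|w|=N}$ has norm at most $\|X\|^N$. If $X\in\fB_d$, then the Neumann series gives
\begin{equation}\label{eq:neumann}
\Delta_X^{-1}(Q)=\sum_wX^wQ(X^w)^* .
\end{equation}

The Fock space $\cH^2_d$ is the Hilbert space of formal series $h=\sum_wh_wz^w$ with orthonormal basis $\{z^w\}$. The series $h(X)=\sum h_wX^w$ converges absolutely on $\fB_d$ and defines an nc function there. For $X\in\fB_d(n)$ and $v,y\in\C^n$, the \emph{kernel function} $K_{X,v,y}=\sum_w\langle y,X^wv\rangle z^w$ satisfies
\begin{equation}\label{eq:kernel}
\langle h,K_{X,v,y}\rangle=\langle h(X)v,y\rangle,\qquad
\|K_{X,v,y}\|^2=\langle\Delta_X^{-1}(vv^*)y,y\rangle .
\end{equation}

For a Hilbert space $\cE$, the \emph{backward shifts} $S_i$ on $\cH^2_d\otimes\cE$ are defined by $h=h(0)+\sum_i(S_ih)z_i$. Thus $S_i^*$ is right multiplication by $z_i$, and
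\begin{equation}\label{eq:shift}
\|h\|^2=\|h(0)\|^2+\sum_i\|S_ih\|^2,\qquad S_iK_{X,v,y}=K_{X,X_iv,y}.
\end{equation}

Given a possibly infinite matrix $F$ over $\cH^2_d$, let $\|F\|_\mult$ be the supremum of $\|Fp\|$ over all finitely supported columns $p$ of polynomials with $\|p\|\le1$. The next lemma is Popescu's von Neumann inequality, and the proof is his Poisson kernel argument \cite{Po99}.

\begin{lem}\label{lem:vn}
$\|F(X)\|\le\|F\|_\mult$ for all $X\in\fB_d$.
\end{lem}

\begin{proof}
We may assume that $F$ is a finite matrix and that $\|F\|_\mult\le1$. Pairing with polynomials shows that the adjoint of $p\mapsto F_{ij}p$ sends $K_{X,v,y}$ to $K_{X,v,F_{ij}(X)^*y}$. Hence, if $(y_j')=F(X)^*(y_i)$, then
\[
\sum_j\|K_{X,v,y_j'}\|^2\le\sum_i\|K_{X,v,y_i}\|^2 .
\]
Sum over the columns $v$ of $\Delta_X(I)^{1/2}$. By \eqref{eq:kernel}, the result is $\sum\|y'_j\|^2\le\sum\|y_i\|^2$.
\end{proof}

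\section{Extension and division of bounded nc functions}\label{sec:ext}

In this section $\fV\subseteq\fB_d$ is an nc variety, and rows may be finite or infinite.

\begin{lem}\label{lem:stein}
Let $f$ be a contractive row over $H^\infty(\fV)$, and let $X\in\fV$. If $\Delta_X(P)\ge0$, then $\Delta_{f(X)}(P)\ge0$.
\end{lem}

\begin{proof}
Replacing $P$ by $P+\epsilon I$, we may assume that $\Delta_X(P)$ is positive definite. Then so is $P$, by \eqref{eq:neumann}. For every bounded row $A$,
\[
\Delta_{P^{-1/2}AP^{1/2}}(I)=P^{-1/2}\Delta_A(P)P^{-1/2}.
\]
Taking $A=X$ shows that $X'=P^{-1/2}XP^{1/2}$ lies in $\fB_d$, and hence in $\fV$. Therefore $P^{-1/2}f(X)P^{1/2}=f(X')$ is a contraction. Now take $A=f(X)$.
\end{proof}

We need a special case of commutant lifting \cite{Po89}. We prove it by successive one-step extensions, a method that goes back to \cite{DMP,Par}.

\begin{lem}\label{lem:lift}
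Let $\cK\subseteq\cH^2_d$ be a linear subspace invariant under all $S_i$, and let $T:\cK\to\cH^2_d\otimes\cE$ be a contraction with $S_iT=TS_i$ for all $i$. Then $T$ extends to a contraction on $\cH^2_d$ that satisfies the same relations.
\end{lem}

\begin{proof}
The subspace $\cK'=\{h\in\cH^2_d:S_ih\in\cK\text{ for all }i\}$ contains $\cK$ and is invariant. By \eqref{eq:shift}, the quadratic form $\sigma(h)=\|h\|^2-\sum_i\|TS_ih\|^2$ is nonnegative on $\cK'$, and
\[
\|(Th)(0)\|^2=\|Th\|^2-\sum_i\|TS_ih\|^2\le\sigma(h),\qquad h\in\cK .
\]
So $h\mapsto(Th)(0)$ extends to a linear map $\lambda:\cK'\to\cE$ with $\|\lambda(h)\|^2\le\sigma(h)$: pass to the Hilbert space defined by $\sigma$, and project onto the closure of $\cK$. Put
\[
T'h=\lambda(h)+\sum_i(TS_ih)z_i,\qquad h\in\cK'.
\]
Then $T'$ is a contraction that extends $T$, and $S_iT'=T'S_i$. Now repeat. After $N$ steps the domain contains all polynomials of degree less than $N$, so the union of the domains is dense, and we extend by continuity.
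\end{proof}

\begin{thm}\label{thm:ext}
Every contractive row $f$ over $H^\infty(\fV)$ is the restriction of a row $F$ over $\cH^2_d$ with $\|F\|_\mult\le1$.
\end{thm}

\begin{proof}
The kernel functions at points of $\fV$ form a linear subspace $\cK_\fV$, because
\[
K_{X,v,y}+K_{X',v',y'}=K_{X\oplus X',\,v\oplus v',\,y\oplus y'} .
\]
By \eqref{eq:kernel} and Lemma \ref{lem:stein}, for $X\in\fV$ we have
\begin{equation}\label{eq:pick}
\|K_{X,v,y}\|^2-\sum_j\|K_{X,v,f_j(X)^*y}\|^2
=\big\langle\Delta_{f(X)}\Delta_X^{-1}(vv^*)y,y\big\rangle\ge0 .
\end{equation}
Applied to $K_{X\oplus X',\,v\oplus v',\,y\oplus(-y')}$, this shows that the maps
\[
T_jK_{X,v,y}=K_{X,v,f_j(X)^*y}
\]
are well defined on $\cK_\fV$. They are linear, and their column $T=(T_j)$ is a contraction by \eqref{eq:pick}. By \eqref{eq:shift}, $\cK_\fV$ is invariant under the $S_i$ and $S_iT=TS_i$.

Extend $T$ by Lemma \ref{lem:lift}, and put $F_j=T_j^*1$. Since $T_j^*$ commutes with right multiplication by each $z_i$, we have $T_j^*p=F_jp$ for every polynomial $p$. Thus $\|F\|_\mult\le\|T^*\|\le1$. Finally, for $X\in\fV$,
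\[
\langle F_j(X)v,y\rangle=\langle 1,T_jK_{X,v,y}\rangle=\langle f_j(X)v,y\rangle .\qedhere
\]
\end{proof}

The following way of dividing by monomials, and its use for identifying representations, come from Davidson and Pitts \cite{DPAlg}.

\begin{lem}\label{lem:div}
Let $F=\sum\gamma_wz^w\in\cH^2_d$ satisfy $\|F\|_\mult\le1$, and put $F_{[w]}=\sum_{w'}\gamma_{ww'}z^{w'}$. Then the column $(F_{[w]})_{|w|=N}$ is bounded by $N+1$ on $\fB_d$.
\end{lem}

\begin{proof}
Left multiplications by distinct monomials of the same degree are isometries with orthogonal ranges. So each homogeneous component $F^{(k)}$ of $F$ satisfies $\|F^{(k)}p\|=\|F^{(k)}\|\,\|p\|\le\|p\|$ for polynomials $p$. For the same reason,
\[
\Big(\sum_{|w|=N}\|F_{[w]}p\|^2\Big)^{1/2}
=\Big\|\sum_{|w|=N}z^wF_{[w]}p\Big\|
=\Big\|Fp-\sum_{k<N}F^{(k)}p\Big\|\le(N+1)\|p\| .
\]
Apply Lemma \ref{lem:vn}.
\end{proof}

\section{Completely isometric isomorphisms}\label{sec:iso}

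From now on $d,e\in\N\cup\{\infty\}$, the sets $\fV\subseteq\fB_d$ and $\fW\subseteq\fB_e$ are nc varieties, and $\alpha:H^\infty(\fV)\to H^\infty(\fW)$ is a completely isometric isomorphism. The next lemma takes the place of weak-$*$ continuity.

\begin{lem}\label{lem:sum}
If $(f_i)_{i=1}^d$ is a bounded column over $H^\infty(\fV)$, then
\[
\alpha\Big(\sum_iz_if_i\Big)=\sum_i\alpha(z_i)\alpha(f_i),
\]
where both sums are taken pointwise.
\end{lem}

\begin{proof}
This is clear if $d<\infty$ or if $H^\infty(\fV)=\C1$, so we exclude these cases. We may assume that the column is contractive. Put $t_N=\sum_{i>N}z_if_i$. Since $t_Nt_N^*\le\sum_{i>N}z_iz_i^*$ pointwise, the row $(t_N,z_1,\dots,z_N)$ is contractive, and so is its image under $\alpha$. The functions
\[
\alpha(t_N)=\alpha(t_0)-\sum_{i\le N}\alpha(z_i)\alpha(f_i)
\]
converge pointwise to an element of $H^\infty(\fW)$, which we write as $\alpha(u)$. We must show that $u=0$.

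In the limit, the row $(\alpha(u),\alpha(z_1),\alpha(z_2),\dots)$ is contractive. Hence so is $(u,z_1,z_2,\dots)$. Apply Lemma \ref{lem:stein} to this row, with $X\in\fV$ and $P=\Delta_X^{-1}(vv^*)$, to get
\[
\sum_w\big(u(X)X^wv\big)\big(u(X)X^wv\big)^*=u(X)Pu(X)^*\le\Delta_X(P)=vv^* .
\]
Thus $u(X)X^wv\in\C v$ for every $v$, so $u(X)X^w$ is a scalar matrix. Taking direct sums shows that the scalar does not depend on $X$. In particular, $u$ and all $uz_i$ are constant. If $u\ne0$, then all $z_i$ are constant on $\fV$. By Theorem \ref{thm:ext} every element of $H^\infty(\fV)$ is a power series in the $z_i$, so $H^\infty(\fV)=\C1$, which we excluded.
\end{proof}

\begin{thm}\label{thm:main}
There are nc maps $G:\fB_e\to\fB_d$ and $H:\fB_d\to\fB_e$ that restrict to mutually inverse bijections between $\fW$ and $\fV$, such that $G|_\fW=(\alpha(z_1),\alpha(z_2),\dots)$ and
\[
\alpha(f)=f\circ G,\qquad f\in H^\infty(\fV).
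\]
\end{thm}

\begin{proof}
The row $(\alpha(z_i))_{i=1}^d$ is contractive. By Theorem \ref{thm:ext} it extends to a row $G$ over $\cH^2_e$ with $\|G\|_\mult\le1$, and by Lemma \ref{lem:vn} we have $\|G(Y)\|\le1$ on $\fB_e$.

We first show that $G(\fB_e)\subseteq\fB_d$. Let $c=G(0)\in\C^d$. If $\|c\|=1$, then $\sum\bar c_iG_i\in\cH^2_e$ has norm at most $1$ and constant term $1$, so it equals $1$. The series $\sum\bar c_iz_i$ converges in $H^\infty(\fV)$ and $\alpha$ is injective, so $\sum\bar c_iX_i=I$ for $X\in\fV$. This is impossible, since $\|X\|<1$. Hence $\|c\|<1$. Now suppose that $\|G(Y)\|=1$ for some $Y\in\fB_e$, and choose unit vectors with $\langle G(Y)\xi,\eta\rangle=1$. The function $t\mapsto\langle G(tY)\xi,\eta\rangle$ is holomorphic and bounded by $1$ on the disc $|t|<1/\|Y\|$, and it equals $1$ at the interior point $t=1$. By the maximum principle it equals $1$ at $t=0$, which contradicts $\|c\|<1$.

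Next, fix $Y\in\fW$ and put $X=G(Y)\in\fB_d$. For $F\in H^\infty(\fB_d)$ write $\Phi(F)=\alpha(F|_\fV)(Y)$. We claim that
\begin{equation}\label{eq:eval}
\Phi(F)=F(X).
\end{equation}
By Theorem \ref{thm:ext}, applied to the variety $\fB_d$, we may assume that $F=\sum\gamma_wz^w$ with $\|F\|_\mult\le1$. In the notation of Lemma \ref{lem:div} we have $F_{[w]}=\gamma_w+\sum_iz_iF_{[wi]}$, so Lemma \ref{lem:sum} gives $\Phi(F_{[w]})=\gamma_wI+\sum_iX_i\Phi(F_{[wi]})$. By induction,
\[
\Phi(F)=\sum_{|w|<N}\gamma_wX^w+\sum_{|w|=N}X^w\Phi(F_{[w]}).
\]
The last sum is a row times a column. Since $\Phi$ is completely contractive, Lemma \ref{lem:div} bounds its norm by $(N+1)\|X\|^N$, which tends to $0$. This proves \eqref{eq:eval}.

If $F$ vanishes on $\fV$, then $F(X)=0$ by \eqref{eq:eval}. As $\fV$ is a variety, $X\in\fV$, so $G(\fW)\subseteq\fV$. Every $f\in H^\infty(\fV)$ is the restriction of some $F\in H^\infty(\fB_d)$, by Theorem \ref{thm:ext} and Lemma \ref{lem:vn}. Thus \eqref{eq:eval} says that $\alpha(f)=f\circ G$.

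The same argument for $\alpha^{-1}$ gives $H:\fB_d\to\fB_e$ with $H(\fV)\subseteq\fW$ and $\alpha^{-1}(g)=g\circ H$. Applying $\alpha^{-1}\alpha$ and $\alpha\alpha^{-1}$ to the coordinate functions, we find that $G\circ H$ is the identity on $\fV$ and $H\circ G$ is the identity on $\fW$.
\end{proof}

\begin{remark}
The map $G|_\fW$ is the one denoted by $G_\alpha|_\fW$ in \cite{SSS}, so Theorem \ref{thm:main} contains all of \cite[Theorem 6.12]{SSS}. It also shows that $\alpha$ always preserves bounded pointwise convergence. Automatic weak-$*$ continuity can be approached through uniqueness of preduals as well; see Kennedy and Yang \cite{KY}. We therefore claim only the direct argument, and not priority, for the removal of that hypothesis.
\end{remark}

\section{Automorphisms of the ball and homogeneous varieties}\label{sec:auto}

Let $m=\max(d,e)$. We regard $\fB_d$ and $\fB_e$ as subsets of $\fB_m$ by inserting zero coordinates. If $m=\infty$, we insert infinitely many in both cases.

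\subsection{Linear fractional maps}

For a unitary $U=\left(\begin{smallmatrix}a&c\\ b&D\end{smallmatrix}\right)$ on $\C\oplus\C^m$ and $Z\in\fB_m$, put
\[
\varphi_U(Z)=c+a(I-Zb)^{-1}ZD .
\]
Here a row of matrices is multiplied by a scalar matrix in the usual way; for example $Zb=\sum b_iZ_i$, which has norm less than $1$. Consider the equation
\begin{equation}\label{eq:lft}
(\theta,Z')=(I,\theta Z)\,U
\end{equation}
for a square matrix $\theta$ and a row $Z'$. Its unique solution is $\theta=a(I-Zb)^{-1}$, $Z'=\varphi_U(Z)$. For $a\neq0$ these maps are the familiar automorphisms of the nc ball \cite{Po10}, as we now check.

\begin{lem}\label{lem:lft}
If $a\ne0$, then $\varphi_U$ is an nc bijection of $\fB_m$ onto itself, with inverse $\varphi_{U^*}$.
\end{lem}

\begin{proof}
The matrix $\theta$ in \eqref{eq:lft} is invertible. Multiplying each side of \eqref{eq:lft} by its adjoint gives $I-Z'Z'^*=\theta(I-ZZ^*)\theta^*$, so $Z'\in\fB_m$. Also $(\theta^{-1},Z)=(I,\theta^{-1}Z')U^*$, so $Z=\varphi_{U^*}(Z')$. Now interchange $U$ and $U^*$.
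\end{proof}

The next proof is a lurking isometry argument (see \cite{AM}) in which the state space turns out to be one dimensional. A commutative counterpart is the fact that a complete Pick kernel is determined, up to rescaling, by its multiplier norm; see \cite{Hartz}.

\begin{thm}\label{thm:moebius}
Let $G$ be as in Theorem \ref{thm:main}. Then $G|_\fW=\varphi_U|_\fW$ for some unitary $U$ with $a\ne0$. Hence the automorphism $\varphi_U$ of $\fB_m$ maps $\fW$ onto $\fV$ and implements $\alpha$.
\end{thm}

\begin{proof}
Let $T$ be the contraction on $\cK_\fW$ attached to the row $G|_\fW$ in the proof of Theorem \ref{thm:ext}. Consider the nonnegative quadratic form $q(k)=\|k\|^2-\|Tk\|^2$ on $\cK_\fW$. We claim that it has rank at most one.

Let $Y\in\fW$ and $X=G(Y)$, so that $Y=H(X)$. By Lemma \ref{lem:stein}, applied to $G|_\fW$ and to $H|_\fV$, both $\Delta_X\Delta_Y^{-1}$ and its inverse preserve the cone of positive semidefinite matrices. So this map preserves the extreme rays of the cone: for every vector $v$ there is a vector $v'$ with $\Delta_X\Delta_Y^{-1}(vv^*)=v'v'^*$. By \eqref{eq:pick},
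\[
q(K_{Y,v,y})=|\langle y,v'\rangle|^2 .
\]
Using direct sums, any two elements of $\cK_\fW$ can be written with the same $Y$ and the same $v$. Therefore $q$ is not definite on any two dimensional subspace, which proves the claim.

Write $q=|\mu|^2$ for a linear functional $\mu$ on $\cK_\fW$. By \eqref{eq:shift} and $S_iT=TS_i$, we have $q(k)-\sum_iq(S_ik)=|k(0)|^2-\|(Tk)(0)\|^2$. In other words,
\[
\big(k(0),(\mu(S_ik))_i\big)\longmapsto\big(\mu(k),(Tk)(0)\big)
\]
is a well defined isometry from a subspace of $\C\oplus\C^e$ into $\C\oplus\C^d$. The orthogonal complements of its domain and range in $\C\oplus\C^m$ have equal dimension, so it extends to a unitary, which we call $U^*$.

For $Y\in\fW$, define a matrix $\theta$ by $\mu(K_{Y,v,y})=\langle y,\theta v\rangle$. Taking $k=K_{Y,v,y}$, we see that
\[
U^*:\big(\langle y,v\rangle,(\langle y,\theta Y_iv\rangle)_i\big)\longmapsto
\big(\langle y,\theta v\rangle,(\langle y,G_j(Y)v\rangle)_j\big)
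\]
for all $v$ and $y$. This says that $(\theta,G(Y))=(I,\theta Y)U$, so $G(Y)=\varphi_U(Y)$ by \eqref{eq:lft}. If $a$ were $0$, then $G(Y)=c$ would have norm $1$. Hence $a\ne0$.
\end{proof}

\subsection{The homogeneous case}

A variety $\fV$ is \emph{homogeneous} if $t\fV\subseteq\fV$ for all $|t|\le1$. The proof below is an explicit form of the disc trick used in \cite{DRS11} and \cite[Proposition 8.8]{SSS}.

\begin{cor}\label{cor:homog}
If $\fV$ and $\fW$ are homogeneous, then a unitary transformation of $\C^m$ maps $\fW$ onto $\fV$.
\end{cor}

\begin{proof}
Let $\varphi=\varphi_U$ be as in Theorem \ref{thm:moebius}, and put $s=\|b\|^2=1-|a|^2<1$. We have $\varphi(0)=c$ and $\varphi^{-1}(0)=b^*$. The equation $\varphi(b^*)=0$ gives $ab^*D=-(1-s)c$, and therefore
\[
\varphi(tb^*)=\tau(t)\,c,\qquad\text{where}\quad\tau(t)=\frac{1-t}{1-st},\quad |t|=1 .
\]
Since $\tau(1)=0$ and $\tau(-1)>1$, there is $t$ with $|t|=|\tau(t)|=1$. Multiplication by unimodular scalars preserves both varieties, so the automorphism
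\[
\psi(Z)=\varphi\Big(\bar t\,\varphi^{-1}\big(\tau(t)\varphi(Z)\big)\Big)
\]
maps $\fW$ onto $\fV$. Moreover, $\psi(0)=\varphi(b^*)=0$.

Composition with $\psi$ is a completely isometric isomorphism of $H^\infty(\fV)$ onto $H^\infty(\fW)$. By Theorem \ref{thm:moebius}, $\psi$ agrees on $\fW$ with $\varphi_{U'}$ for some unitary $U'=\left(\begin{smallmatrix}a'&c'\\ b'&D'\end{smallmatrix}\right)$. Since $0\in\fW$, we get $c'=0$. It follows that $|a'|=1$, that $b'=0$ and that $D'$ is unitary. Thus $\varphi_{U'}(Z)=Z(a'D')$ is the required transformation.
\end{proof}

\end{document}
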